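\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,natbib,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{assu}{Assumption}
\renewcommand{\theassu}{\Roman{assu}}
\newtheorem{exam}{Example}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\PP{\mathbf{P}}
\def\EE{\mathbf{E}}
\def\1{\mathbf{1}}
\def\w{\omega}
\def\t{\theta}
\def\ts{\theta^{\star}}
\def\htet{\widehat\theta_n}
\def\bT{\overline\Theta}
\def\ab{\mathbf a}
\def\pb{\mathbf p}
\def\eps{\varepsilon}
\def\dd{\mathrm{d}}
\def\ee{\mathrm{e}}
\def\GG{\mathcal G}
\def\Ec{\mathcal E}
\def\FF{\mathcal F}
\def\HH{\mathcal H}
\def\BB{\mathcal B}
\def\NN{\mathcal N}
\def\Id{\mathrm{Id}}

\begin{document}

\title{Maximum likelihood estimation for random walk in random environment\\
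in every dimension and every regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We observe one path of a random walk in an i.i.d.\ random environment
(RWRE) on $\Z^d$, or on a more general infinite graph, and estimate the law of
the environment by maximum likelihood. Nothing is assumed about recurrence,
speed or trapping. The nonparametric estimator is strongly consistent for every
elliptic law. For finitely supported laws, the atoms are estimated at rate
$n^{-1/2}$, where $n$ is the duration of the observation, and the weights at
rate $R_n^{-1/2}$ up to an iterated logarithm, where $R_n$ is the range. Neither
power can be improved. For these models and for regular families, the
likelihood is asymptotically Gaussian, and for almost every parameter the
estimator satisfies an almost sure central limit theorem and is efficient along
the observed path. Asymptotic normality and efficiency hold in the usual sense
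whenever the walk is ballistic, or transient with an equivalent invariant
measure. Along the way we prove that a uniformly elliptic RWRE spends a positive
fraction of its time on every set of environment values of positive probability.
\end{abstract}

\section{Introduction}

Random walks in random environment (RWRE) originate in the models of
\citet{Chernov} and \citet{Temkin}. They are understood in great detail on $\Z$
and only in part on $\Z^d$ for $d\ge2$; see \citet{Zeitouni}. Their statistical
theory has followed the same divide. The aim of this article is to show that
the law of the environment can be estimated by maximum likelihood in any
dimension, without knowing how the walk behaves.

Let $\GG$ be an infinite connected simple graph in which every vertex has
$D\ge2$ neighbours. The neighbours of $x$ are written $xe$, $e\in\Ec$, where
$\Ec$ is a fixed set of $D$ labels. The main example is $\Z^d$, with $\Ec$ the
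set of unit vectors and $xe=x+e$. Let $\Delta$ be the set of probability vectors
on $\Ec$, and $\Delta^\circ$ the subset of those with positive entries. The
environment $\w=(\w_x)_{x\in\GG}$ is an i.i.d.\ family with marginal $\eta$ on
$\Delta^\circ$. Its law is $\P^\eta$. Given $\w$, the walk starts from a fixed
vertex $o$ and is the Markov chain with
\[
P_\w(X_{t+1}=xe\mid X_t=x)=\w_x(e).
\]
We call $P_\w$ the \emph{quenched} law and
$\PP^\eta=\int P_\w\,\dd\P^\eta(\w)$ the \emph{annealed} law. The corresponding
expectations are $\E^\eta$, $E_\w$ and $\EE^\eta$.

\citet{AE} showed, on general state spaces, that a single path determines
$\eta$, and they estimated its moments. The likelihood theory, motivated in part
by DNA unzipping \citep{BCMM}, was then built on $\Z$, one regime at a time.
In the ballistic case, \citet{CFLLM} proved consistency of the maximum
likelihood estimator (MLE), and \citet{FLM} its asymptotic normality and
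efficiency. \citet{FGL} treated the sub-ballistic case. \citet{CFLL} proved
consistency in the recurrent case for finitely supported $\eta$, and left open
the rates for the atoms and for the weights. There are extensions to Markov
environments \citep{ALM} and to bounded jumps \citep{WZ}. Nonparametric
estimators built from moments were studied by \citet{DL} and \citet{HLM}, and on
trees by \citet{AD}. These works use the branching structure of \citet{KKS} or
the infinite valley of \citet{GPS}. Neither tool exists on $\Z^d$ for $d\ge2$,
where we know of no earlier result on the MLE.

We replace these tools by three facts. First, the sites, listed in order of
discovery, carry i.i.d.\ data. Only the amount of data that the walk reads at
each of them is hard to describe. Second, every finite local history occurs at a
positive fraction of the visited sites, so the information is at least
proportional to the range. Third, the walk cannot avoid an atom of $\eta$, even
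inside a trap: it spends a positive fraction of its time there. The third fact
is Theorem~\ref{theo:occ}, whose proof starts from the one-site formula for the
Green function used by \citet{Kalikow}.

Asymptotic normality raises a further difficulty. The normalized information is
not known to converge, and under adaptive sampling the MLE may then fail to be
asymptotically normal \citep{LW}. We first prove a Bernstein--von Mises theorem
at every parameter; results of this kind for other dependent data are in
\citet{HJ} and \citet{DNJ}. A martingale argument turns it into a frequentist
statement about the single observed path, valid at almost every parameter.
Discarding a null set of parameters is a device of Le Cam \citep[see][]{LCY} and
\citet{Rissanen}, and the conclusion has the form of an almost sure central limit
theorem \citep{Brosamler}.

Section~\ref{sect:esti} defines the estimators and states the results.
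Section~\ref{sect:np} proves consistency of the nonparametric MLE.
Section~\ref{sect:rates} establishes the parametric rates, using the occupation
estimate proved in Section~\ref{sect:occ}. Section~\ref{sect:normal} deals with
normality and efficiency, and Section~\ref{sect:ex} with examples.

\section{Statistical problem, estimators and results}\label{sect:esti}

We observe $(X_t)_{0\le t\le n}$, generated under an unknown law $\eta^\star$ on
$\Delta^\circ$. In the parametric problem, $\eta^\star=\eta_{\ts}$, where $\ts$
lies in the interior $\Theta$ of a compact convex set $\bT\subset\R^q$, and one
of the two assumptions below holds. We write $\PP^\t$ for $\PP^{\eta_\t}$, and a
star indicates the true law. Balls in $\GG$ are denoted by $\BB(x,r)$.

\begin{assu}[Finite support]\label{as:F}
An integer $K\ge1$ is known, and
\[
\eta_\t=\sum_{i=1}^Kp_i\delta_{a_i},\qquad \t=(\ab,\pb).
\]
The set $\bT$ consists of all probability vectors $\pb$ and all $\ab\in\Delta^K$
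with $\varphi(a_1)\le\dots\le\varphi(a_K)$, for a fixed nonconstant affine
function $\varphi$ on $\Delta$. The graph is either $\Z$ with its usual labels,
or satisfies $\inf_x|\BB(x,r)|/r\to\infty$.
\end{assu}

The function $\varphi$ only numbers the atoms, so the model contains every law
with at most $K$ atoms. We take as coordinates all entries but one of each
probability vector. The condition on the graph holds for every $\Z^d$.

\begin{assu}[Regular family]\label{as:R}
We have $\dd\eta_\t=f_\t\,\dd\mathsf m$ for a measure $\mathsf m$ on
$\Delta^\circ$, with $f_\t>0$ and $\t\mapsto f_\t(w)$ of class $C^3$ on $\bT$.
There are a function $b$ and a number $\eps>0$ such that
\[
|\partial^\alpha_\t\log f_\t|\le b\quad(1\le|\alpha|\le3,\ \t\in\bT),
\qquad \int \ee^{\eps b}\sup_{\t\in\bT}f_\t\;\dd\mathsf m<\infty .
\]
The map $\t\mapsto\eta_\t$ is injective, and the Fisher information of $(f_\t)$
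is nonsingular on $\Theta$.
\end{assu}

For a count vector $k\in\N^\Ec$, put $|k|=\sum_ek_e$ and
$w^k=\prod_ew(e)^{k_e}$. Let $k+e$ be $k$ with its $e$-th entry increased by one.
Define
\[
\mu_\eta(k)=\int w^k\,\dd\eta(w),\qquad
\pi_\eta(e|k)=\frac{\mu_\eta(k+e)}{\mu_\eta(k)} .
\]
Let $e_t$ be the label of the step from $X_t$ to $X_{t+1}$. Let $\xi(n,x)$ be the
count vector of the steps taken from $x$ before time $n$, and
$\xi_t=\xi(t,X_t)$. The range is $\mathcal R_n=\{X_0,\dots,X_{n-1}\}$, and
$R_n=|\mathcal R_n|$. By independence of the sites, the annealed log-likelihood is
\begin{equation}\label{eq:l}
\ell_n(\eta)=\sum_{x\in\mathcal R_n}\log\mu_\eta(\xi(n,x))
=\sum_{t<n}\log\pi_\eta(e_t|\xi_t).
\end{equation}
Thus $\pi_\star(\cdot|\xi_t)$ is the conditional law of $e_t$ given
$\FF_t=\sigma(X_0,\dots,X_t)$. We abbreviate $\ell_n(\eta_\t)$ to $\ell_n(\t)$,
and do the same for $\mu$ and $\pi$.

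\begin{defi}
A nonparametric MLE $\widehat\eta_n$ is any maximizer of $\ell_n$ among all
probability measures on $\Delta$. An MLE $\htet$ is any maximizer of $\ell_n$ on
$\bT$. Under Assumption~\ref{as:F} we write
$\htet=(\widehat\ab_n,\widehat\pb_n)$.
\end{defi}

Both exist by compactness. Our first result requires no model.

\begin{theo}\label{theo:np}
For every graph $\GG$ as above and every probability measure $\eta^\star$ on
$\Delta^\circ$, $\widehat\eta_n$ converges weakly to $\eta^\star$,
$\PP^\star$-a.s.
\end{theo}

\begin{theo}\label{theo:rates}
Let Assumption~\ref{as:F} or~\ref{as:R} hold, and let $\ts\in\Theta$ be arbitrary.
\begin{itemize}
\item[(a)] $\PP^\star$-a.s., $R_n\to\infty$ and
$|\htet-\ts|=O\big(\sqrt{\log\log R_n/R_n}\big)$.
\item[(b)] Under Assumption~\ref{as:F}, $\sqrt n\,(\widehat\ab_n-\ab^\star)$ is
tight.
\item[(c)] If $\log(R_n/r_n)$ is tight for some deterministic sequence $r_n$,
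then $\sqrt{R_n}\,(\htet-\ts)$ is tight.
\end{itemize}
\end{theo}

Part (b) rests on the following property of RWRE.

\begin{theo}\label{theo:occ}
Let $\eta$ be carried by $\{w:\min_ew(e)\ge\eps_0\}$ with $\eps_0>0$, and let
$A\subset\Delta$ be a Borel set with $\eta(A)>0$. There is a constant $C$
depending only on $\eps_0$ such that, on every graph $\GG$,
\[
\PP^\eta\Big(\sum_{t<n}\1\{\w_{X_t}\in A\}\le\frac n\lambda\Big)
\le\frac{C}{\eta(A)\log\lambda},\qquad \lambda\ge2,\ n\ge2\lambda .
\]
\end{theo}

To describe the fluctuations, let $J_n(\t)=-\nabla^2\ell_n(\t)$. The observed
information is $\widehat J_n=J_n(\htet)$ if $\htet\in\Theta$ and this matrix is
positive definite, and $\widehat J_n=\Id$ otherwise. Fix a matrix $\Psi$ with $q$
columns and linearly independent rows. It selects the quantity of interest
$\Psi\t$, for instance $\t$, $\pb$ or one atom. Set
\[
\Sigma_n=\Psi\widehat J_n^{-1}\Psi^{\top},\qquad
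Z_n=\Sigma_n^{-1/2}(\Psi\htet-\Psi\t).
\]
For any other sequence of $\FF_n$-measurable estimators $\widetilde\psi_n$ of
$\Psi\t$, set $\widetilde Z_n=\Sigma_n^{-1/2}(\widetilde\psi_n-\Psi\t)$. We write
$\gamma$ for the standard Gaussian law in any dimension, and also for its
density. A \emph{loss} is a bounded Lipschitz even function whose sublevel sets
are convex.

\begin{defi}
A doubling sequence is a sequence $n_1<n_2<\cdots$ of $(\FF_n)$-stopping times,
a.s.\ finite under every $\PP^\t$, $\t\in\Theta$, such that
$\Sigma_{n_{j+1}}\le\frac12\Sigma_{n_j}$ as symmetric matrices.
\end{defi}

We shall see that $\Sigma_n\to0$ a.s. So one may take for $n_{j+1}$ the first time
after $n_j$ at which the inequality holds.

\begin{theo}\label{theo:normal}
Let Assumption~\ref{as:F} or~\ref{as:R} hold.
\begin{itemize}
\item[(a)] Let $\ts\in\Theta$, and take a prior with a continuous density $g$ on
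$\bT$ such that $g(\ts)>0$. The posterior density $\varpi_n$ of
$\widehat J_n^{1/2}(\htet-\t)$ satisfies
\[
\int(1+|z|^2)\,|\varpi_n(z)-\gamma(z)|\,\dd z\to0,\qquad\PP^\star\text{-a.s.}
\]
\item[(b)] Fix a doubling sequence, estimators $\widetilde\psi_n$ and a loss $F$.
For Lebesgue-almost every $\t\in\Theta$, $\PP^\t$-a.s.,
\[
\frac1m\sum_{j\le m}\delta_{Z_{n_j}}\to\gamma\ \text{ weakly},\qquad
\liminf_{m\to\infty}\frac1m\sum_{j\le m}F(\widetilde Z_{n_j})\ge\int F\,\dd\gamma .
\]
\item[(c)] For every probability density $g$ on $\Theta$, all estimators
$\widetilde\psi_n$ and every loss $F$,
\begin{gather*}
\int\PP^\t(Z_n\in\cdot\,)\,g(\t)\,\dd\t\to\gamma\ \text{ weakly},\\
\liminf_{n\to\infty}\int\EE^\t F(\widetilde Z_n)\,g(\t)\,\dd\t\ge\int F\,\dd\gamma .
\end{gather*}
In particular, there is no set of parameters of positive Lebesgue measure on
which an atom can be estimated with error $o(n^{-1/2})$ in probability. The same
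holds with error $o(R_n^{-1/2})$ for a weight (when $K\ge2$) and for a coordinate
of a regular parameter.
\end{itemize}
\end{theo}

Part (b) has a concrete meaning. Suppose that the Wald confidence region is
computed each time the precision doubles. Along the one path that is observed,
these regions cover the true value with exactly the nominal frequency, and no
estimator has a smaller long-run loss than the MLE. The last theorem gives the
classical statements, with no exceptional set.

\begin{theo}\label{theo:LAN}
Let Assumption~\ref{as:F} or~\ref{as:R} hold, and let $\ts\in\Theta$.
\begin{itemize}
\item[(a)] Let $\GG=\Z^d$. Suppose that under $\PP^\star$ either
\begin{itemize}
\item[(i)] $X_n/n$ converges a.s.\ to a deterministic nonzero vector, or
\item[(ii)] the walk is a.s.\ transient, and the environment seen from it has an
ergodic invariant probability measure equivalent to $\P^\star$.
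\end{itemize}
Then $\widehat J_n/n$ converges a.s.\ to a deterministic positive definite matrix
$\mathcal J$. The model is locally asymptotically normal at $\ts$ with rate
$\sqrt n$ and information $\mathcal J$, and $\sqrt n(\htet-\ts)$ converges in law
to $\NN(0,\mathcal J^{-1})$. The MLE is efficient in the sense of H\'ajek and Le Cam.
\item[(b)] Let Assumption~\ref{as:R} hold with $q=1$, on any graph and in any
regime. Put $n(L)=\inf\{n:\widehat J_n\ge L\}$. As $L\to\infty$, the model
observed up to $n(L)$ is locally asymptotically normal at $\ts$ with rate
$\sqrt L$ and information $1$, and $\sqrt L(\widehat\t_{n(L)}-\ts)$ converges in
law to $\NN(0,1)$.
\end{itemize}
\end{theo}

\textbf{Concluding remarks.}
The same estimator and the same studentization are used in all regimes. This
matters because the regime depends on the unknown law. The preprint
\citet{OpenAI} proves that a uniformly elliptic i.i.d.\ RWRE on $\Z^d$, $d\ge2$,
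which is a.s.\ transient in a fixed direction has a deterministic nonzero
velocity. With that result, which is not used in our proofs, condition (i)
covers all such walks. The stopping rule in Theorem~\ref{theo:LAN}(b) is borrowed
from \citet{LS}.

Two points are not settled here. Outside Theorem~\ref{theo:LAN}, we do not prove
that $Z_n$ converges in law at a prescribed parameter. We also do not know
whether the iterated logarithm can be removed in probability, at a prescribed
parameter, without the hypothesis of Theorem~\ref{theo:rates}(c).

\section{Proof of consistency of the nonparametric MLE}\label{sect:np}

From now on, $c$ and $C$ are positive deterministic constants that may depend on
the true law, and \emph{eventually} means $\PP^\star$-a.s.\ for all large $n$. We
often use the strong law for square integrable martingales \citep[Chapter 2]{HH}:
if $\langle M\rangle_n=O(A_n)$ and $A_n\to\infty$ a.s., then $M_n=o(A_n)$ a.s.

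\subsection{Exploration of the environment}

Attach to each site $x$ a sequence of labels $u_x=(u_{x,m})_{m\ge1}$ which, given
$\w$, is i.i.d.\ with law $\w_x$, independently for different sites. Let the
$m$-th departure of the walk from $x$ follow $u_{x,m}$. The pairs
$\zeta_x=(\w_x,u_x)$ are i.i.d.

The quenched chain is irreducible on an infinite graph, so $R_n\to\infty$. Let
$x_1=o,x_2,\dots$ be the sites in order of first visit, and
$\sigma_1=0<\sigma_2<\cdots$ the times of these visits. The site $x_j$ is a
function of $\zeta_{x_1},\dots,\zeta_{x_{j-1}}$. Hence the variables
$\zeta_j=(w_j,u_j):=\zeta_{x_j}$ are i.i.d., with the law of $\zeta_o$. Let
$k_j(m)$ be the count vector of the first $m$ labels of $u_j$. Then $\xi(n,x_j)$
is one of the $k_j(m)$. We drop the index $j$ for a generic copy.

Define
\[
N_n(k,e)=\sum_{t<n}\1\{\xi_t=k,\ e_t=e\},\qquad N_n(k)=\sum_eN_n(k,e).
\]
Each site contributes at most once to $N_n(k)$, so $N_n(k)\le N_n(0)=R_n$.

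\begin{lemm}\label{lemm:pattern}
For every $k$ there is $c(k)>0$ such that $N_n(k)\ge c(k)R_n$ eventually.
Moreover, $N_n(k,e)-\pi_\star(e|k)N_n(k)=o(R_n)$ a.s.
\end{lemm}

\begin{proof}
The difference in the second claim is a martingale with bracket at most $R_n$,
which proves that claim.

For the first claim, choose $\eps>0$ such that $\{\min_ew(e)<\eps\}$ has
$\eta^\star$-probability less than $\frac12(D+1)^{-2}$. Call a site bad if its
environment lies in this set. List $o$, then its neighbours, then the neighbours
of $x_2$ not yet listed, and so on. Each entry is determined by the variables
$\zeta_x$ of the earlier entries, so the listed environments are i.i.d.\ with law
$\eta^\star$. The balls $\BB(x_j,1)$, $j\le J$, lie within the first $(D+1)J$
entries, and a site belongs to at most $D+1$ of them. By the law of large
numbers, for large $J$ at least half of these balls contain no bad site.

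Fix a word with count vector $k$. Let $E_j$ be the event that, from time
$\sigma_j$ on, the walk makes $|k|$ round trips from $x_j$ to its neighbours as
prescribed by this word. If $\BB(x_j,1)$ has no bad site, then
$P_\w(E_j|\FF_{\sigma_j})\ge\eps^{2|k|}$. Also $E_j\in\FF_{\sigma_{j+L}}$ with
$L=2|k|+1$. The martingale strong law, applied under $P_\w$ to each residue class
of $j$ modulo $L$, gives
\[
\liminf_{J\to\infty}\frac1J\sum_{j\le J}\1_{E_j}\ge\frac12\eps^{2|k|}.
\]
If $E_j$ occurs and $j\le R_n-L$, then $x_j$ contributes to $N_n(k)$, at time
$\sigma_j+2|k|$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:np}}

The estimator is that of \citet{KW}, and we use its first-order condition
\citep{Lindsay}. Differentiating $\ell_n$ along a segment starting from
$\widehat\eta_n$ shows that, for every finite measure $\eta'$ on $\Delta$,
\begin{equation}\label{eq:grad}
\frac1{R_n}\sum_{j\le R_n}
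\frac{\mu_{\eta'}(\xi(n,x_j))}{\mu_{\widehat\eta_n}(\xi(n,x_j))}\le\eta'(\Delta).
\end{equation}

Work on the almost sure event where Lemma~\ref{lemm:pattern} holds and the
empirical law of $(\zeta_j)$ converges, both weakly and on the countably many
sets introduced in Step 2. Suppose that $\widehat\eta_n\to\bar\eta\ne\eta^\star$
along a subsequence. Let $\mathsf Q_n$ be the empirical law of
$(\zeta_j,|\xi(n,x_j)|)$, $j\le R_n$, on the compact space
$\Delta\times\Ec^\N\times(\N\cup\{\infty\})$. Along a further subsequence,
$\mathsf Q_n\to\mathsf Q$. Write $\mathsf E$ for the expectation under
$\mathsf Q$, and $(\zeta,\tau)=((w,u),\tau)$ for the canonical variable. Then
$\zeta$ has the law of $\zeta_o$.

Write $\bar\eta=\phi\,\eta^\star+\bar\eta_s$ with $\bar\eta_s$ singular to
$\eta^\star$, and put
\[
\Lambda(k)=\frac{\mu_{\bar\eta}(k)}{\mu_\star(k)},\qquad
\Lambda_m=\Lambda(k(m)),\qquad \Lambda_\infty=\phi(w).
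\]
The variable $\Lambda_m$ is a likelihood ratio for the first $m$ labels of $u$,
and $w=\lim k(m)/m$ is a function of $u$. By martingale convergence,
$\Lambda_m\to\Lambda_\infty$ a.s. We prove that
\begin{equation}\label{eq:contra}
\mathsf E\sqrt{\Lambda_\tau}<1\qquad\text{and}\qquad\mathsf E\,\Lambda_\tau^{-1}\le1 .
\end{equation}
These inequalities are incompatible by Jensen's inequality, which proves the theorem.

\emph{Step 1.} Let
$\Gamma(k)=\sqrt{\Lambda(k)}-\sum_e\pi_\star(e|k)\sqrt{\Lambda(k+e)}$. Since
$\sum_e\pi_\star(e|k)\Lambda(k+e)=\Lambda(k)$, we have $\Gamma\ge0$. If $\Gamma$
vanished identically, then $\Lambda\equiv1$, and $\bar\eta$ and $\eta^\star$
would have the same moments. So $\Gamma(k_0)>0$ for some $k_0$. Telescoping and
Lemma~\ref{lemm:pattern} give
\begin{align*}
\int\sqrt{\Lambda_{m\wedge\tau}}\,\dd\mathsf Q_n
&=1+\frac1{R_n}\sum_{|k|<m}\sum_eN_n(k,e)\big(\sqrt{\Lambda(k+e)}-\sqrt{\Lambda(k)}\big)\\
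&=1-\sum_{|k|<m}\frac{N_n(k)}{R_n}\Gamma(k)+o(1).
\end{align*}
The integrand is continuous. Thus
$\mathsf E\sqrt{\Lambda_{m\wedge\tau}}\le1-c(k_0)\Gamma(k_0)$ for all $m>|k_0|$.
Fatou's lemma gives the first inequality in~\eqref{eq:contra}.

\emph{Step 2.} By~\eqref{eq:grad} with $\eta'=\eta^\star$, we have
$\mu_{\bar\eta}(k)>0$ whenever $\mathsf Q(\tau<\infty,\,k(\tau)=k)>0$. We claim
that, for every continuous $\psi\ge0$ and every finite measure $\eta''$,
\begin{equation}\label{eq:gradlim}
\mathsf E\Big[\frac{\mu_{\psi\bar\eta+\eta''}(k(\tau))}{\mu_{\bar\eta}(k(\tau))};\tau<\infty\Big]
+\mathsf E[\psi(w);\tau=\infty]\le\int\psi\,\dd\bar\eta+\eta''(\Delta).
\end{equation}
Fix rationals $\eps\in(0,1)$ and $\delta>0$ such that $\psi$ varies by at most
$\eps$ over distances at most $\delta$. Almost surely, $w$ lies in $\Delta^\circ$
and in the support of $\eta^\star$, and $k(m)/m\to w$. Hence
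\[
\liminf_m\frac1m\log\mu_\star(k(m))\ge\sum_ew(e)\log w(e)
>\limsup_m\frac1m\log\sup_{|v-w|>\delta}v^{k(m)},
\]
the second inequality being a consequence of Pinsker's. For every large $M$, the
set of those $\zeta$ such that
\[
\sup_{|v-w|>\delta}v^{k(m)}\le\eps^2\mu_\star(k(m))\quad\text{for all }m\ge M
\]
therefore has probability greater than $1-\eps$. For large $n$, it contains
$\zeta_j$ for all but $\eps R_n$ indices $j\le R_n$. By~\eqref{eq:grad}, we also have
$\mu_{\widehat\eta_n}(\xi(n,x_j))\ge\eps\mu_\star(\xi(n,x_j))$ for all but
$\eps R_n$ indices.

Suppose that $j$ has both properties and $|\xi(n,x_j)|\ge M$. Then the
probability measure proportional to $v^{\xi(n,x_j)}\dd\widehat\eta_n(v)$ gives
mass at most $\eps$ to $\{|v-w_j|>\delta\}$. Consequently
\[
\frac{\mu_{\psi\widehat\eta_n}(\xi(n,x_j))}{\mu_{\widehat\eta_n}(\xi(n,x_j))}
\ge(1-\eps)(\psi(w_j)-\eps).
\]
Apply~\eqref{eq:grad} to $\eta'=\psi\widehat\eta_n+\eta''$ and pass to the limit.
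We obtain~\eqref{eq:gradlim} with the events $\{\tau<M\}$ and $\{\tau\ge M\}$,
and with an error at most $\eps(1+3\|\psi\|_\infty)$. Letting $M\to\infty$ and
then $\eps\to0$ proves the claim.

Bounded approximation, almost everywhere for $\bar\eta+\eta^\star$, extends
\eqref{eq:gradlim} to bounded Borel $\psi\ge0$. Monotone convergence extends it
to all Borel $\psi$ with values in $[0,\infty]$. Take $\psi=0$ on an
$\eta^\star$-null set carrying $\bar\eta_s$, and $\psi=1/\phi$ elsewhere. Take
$\eta''=\1\{\phi=0\}\eta^\star$. Then $\psi\bar\eta+\eta''=\eta^\star$, and
\eqref{eq:gradlim} is the second inequality in~\eqref{eq:contra}. \hfill$\Box$

\section{Proof of consistency and rates for the parametric MLE}\label{sect:rates}

Assumption~\ref{as:F} or~\ref{as:R} is in force. Two auxiliary results,
Lemmas~\ref{lemm:growth} and~\ref{lemm:LIL}, are proved at the end of the section.

\subsection{Expansion of the likelihood}

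Under Assumption~\ref{as:F}, define $\iota_j$ by $w_j=a^\star_{\iota_j}$, and put
\begin{gather*}
r_j(\t,k)=\log\mu_\t(k)-\sum_ek_e\log a_{\iota_j}(e),\\
T_n(i,e)=\sum_{t<n}\1\{\w_{X_t}=a_i^\star,\ e_t=e\},\qquad T_n(i)=\sum_eT_n(i,e).
\end{gather*}
The strong laws for $(\iota_j)$ and for quenched martingales give
\begin{equation}\label{eq:T}
T_n(i)\ge cR_n\ \text{ eventually},\qquad T_n(i,e)/T_n(i)\to a^\star_i(e)\ \text{ a.s.}
\end{equation}
Under Assumption~\ref{as:R}, put $r_j(\t,k)=\log\mu_\t(k)$, and regard every term
that involves an atom as absent. In both cases,
\begin{equation}\label{eq:expansion}
\ell_n(\t)=\sum_{i,e}T_n(i,e)\log a_i(e)+\sum_{j\le R_n}r_j(\t,\xi(n,x_j)).
\end{equation}
Let $\delta_{j,m}(e)$ be the vector of all first and second derivatives at $\ts$
of $r_j(\cdot,k_j(m)+e)-r_j(\cdot,k_j(m))$. The next lemma controls the second sum
in~\eqref{eq:expansion}, however long the walk stays at each site.

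\begin{lemm}\label{lemm:expansion}
There are a convex neighbourhood $U_0$ of $\ts$, equal to $\bT$ under
Assumption~\ref{as:R}, and integrable variables $B_j=B(\zeta_j)$ such that
\begin{gather}
\sup_{m\ge0}\sup_{\t\in U_0}|\partial^\alpha r_j(\t,k_j(m))|\le B_j,
\qquad1\le|\alpha|\le3,\label{eq:E1}\\
\sum_{m\ge0}\Big(|\delta_{j,m}(u_{j,m+1})|^2
+\sum_e\pi_\star(e|k_j(m))\,|\delta_{j,m}(e)|^2\Big)\le B_j.\label{eq:E2}
\end{gather}
In particular, $\sum_{j\le R_n}B_j\le CR_n$ eventually.
\end{lemm}

\begin{proof}
Under Assumption~\ref{as:F}, $r(\t,k)=\log\sum_ip_i(a_i/a_\iota)^k$. On a small
ball $U_0$ around $\ts$, its derivatives of orders $1$ to $3$ are bounded by
$C(1+|k|)^3$. For $i\ne\iota$ we have
$\sum_ea^\star_\iota(e)\log(a_i^\star(e)/a^\star_\iota(e))<0$. After shrinking
$U_0$, we can thus find $\eps>0$ such that $(a_i/a_\iota)^k\le\ee^{-c|k|}$ for
$\t\in U_0$ and $i\neq\iota$, whenever
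$\big|k-|k|a^\star_\iota\big|\le\eps|k|$. For such $k$, the derivatives of orders
$1$ to $3$ of $r(\t,k)-\log p_\iota$ are bounded by $C(1+|k|)^3\ee^{-c|k|}$.

Let $M$ be the least integer such that $k(m)$ and all the $k(m)+e$ satisfy this
condition for every $m\ge M$. By Hoeffding's inequality, $M$ has an exponential
tail. The term $\log p_\iota$ cancels in $\delta_m$, so $B=C(1+M)^7$ works.

Under Assumption~\ref{as:R}, write $\langle\cdot\rangle_{\t,m}$ for the mean under
the probability measure proportional to $w^{k(m)}\dd\eta_\t(w)$. Note that
$\langle\cdot\rangle_{\star,m}$ is the conditional expectation given
$u_1,\dots,u_m$. Differentiating under the integral, and using H\"older's and
Markov's inequalities, we get
\[
|\partial^\alpha r(\t,k(m))|\le C\langle(1+b)^3\rangle_{\t,m}
\le C\big(1+\log\langle\ee^{\eps b}\rangle_{\t,m}\big)^3 .
\]
Put $\bar f=\sup_\t f_\t$. Since $|\log(f_\t/f_\star)|\le Cb$, Jensen's inequality
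gives
\[
\langle\ee^{\eps b}\rangle_{\t,m}
=\frac{\langle\ee^{\eps b}f_\t/f_\star\rangle_{\star,m}}{\langle f_\t/f_\star\rangle_{\star,m}}
\le\langle\ee^{\eps b}\bar f/f_\star\rangle_{\star,m}\,
\exp\big(C\langle b\rangle_{\star,m}\big).
\]
The first factor is a martingale with values in $[1,\infty)$, so the logarithm of
its supremum has an exponential tail. By Doob's inequality,
$\sup_m\langle b\rangle_{\star,m}$ has all moments. This proves~\eqref{eq:E1}.

At $\ts$, the gradient and the Hessian of $r(\cdot,k(m))$ are $s_m$ and
$v_m-s_ms_m^\top$, where $s_m=\langle\nabla f_\star/f_\star\rangle_{\star,m}$ and
$v_m=\langle\nabla^2f_\star/f_\star\rangle_{\star,m}$. These two martingales are
bounded in $L^4$. Hence
\[
\sum_m|\delta_m(u_{m+1})|^2\le C\sum_m|v_{m+1}-v_m|^2
+C\big(1+\sup_m|s_m|^2\big)\sum_m|s_{m+1}-s_m|^2
\]
is integrable, by the inequalities of Doob and Burkholder. The second series
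in~\eqref{eq:E2} has the same expectation as the first.
\end{proof}

\subsection{The likelihood away from the true value}

\begin{prop}\label{prop:global}
For every open neighbourhood $U$ of $\ts$ there is $c>0$ such that, eventually,
\[
\sup_{\t\in\bT\setminus U}\ell_n(\t)\le\ell_n(\ts)-cR_n .
\]
In particular, $\htet\to\ts$ a.s.
\end{prop}

\begin{proof}
Moments determine measures on $\Delta$, and $\eta_\t\neq\eta^\star$ for
$\t\ne\ts$. By compactness there are $M$ and $c_1>0$ such that
\[
\rho(\eta):=\max_{|k|\le M}|\mu_\eta(k)-\mu_\star(k)|\ge2c_1
\quad\text{for }\eta=\eta_\t,\ \t\in\bT\setminus U .
\]
For a probability measure $\eta$ on $\Delta^\circ$, set
\[
\mathsf h_\eta(k)=\frac12\sum_e\big(\sqrt{\pi_\eta(e|k)}-\sqrt{\pi_\star(e|k)}\big)^2,
\qquad \mathsf H_n(\eta)=\sum_kN_n(k)\mathsf h_\eta(k).
\]
The moment $\mu_\eta(k)$ is a product of $|k|$ probabilities
$\pi_\eta(\cdot|\cdot)$. So $\rho(\eta)\le M\max_{|k|<M}\sqrt{8\mathsf h_\eta(k)}$.
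By Lemma~\ref{lemm:pattern}, eventually,
\begin{equation}\label{eq:H}
\mathsf H_n(\eta)\ge c_2R_n\quad\text{for all $\eta$ with }\rho(\eta)\ge c_1 .
\end{equation}
Since $\sum_e\sqrt{\pi_\eta\pi_\star}=1-\mathsf h_\eta\le\ee^{-\mathsf h_\eta}$,
the process
\[
Y_n(\eta)=\exp\Big(\tfrac12\big(\ell_n(\eta)-\ell_n(\ts)\big)+\mathsf H_n(\eta)\Big)
\]
is a positive supermartingale starting from $1$.

Under Assumption~\ref{as:R}, \eqref{eq:E1} shows that $\ell_n$ is eventually
$C_1R_n$-Lipschitz on $\bT$. Take a finite $(c_2/C_1)$-net of $\bT\setminus U$. At
each point of the net, $\sup_nY_n<\infty$ a.s. By~\eqref{eq:H}, the supremum in the
proposition is at most $\ell_n(\ts)-2c_2R_n+c_2R_n+O(1)$.

Under Assumption~\ref{as:F}, round a probability vector $v$ to the probability
vector proportional to $(\lfloor nv_l\rfloor+1)_l$. Rounding $\pb$ and each $a_i$
turns $\eta_\t$ into a measure $\eta'$ on $\Delta^\circ$, which belongs to a
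deterministic family of cardinality at most $n^C$. Moreover,
\[
\mu_\t(k)\le(1+K/n)(1+D/n)^{|k|}\mu_{\eta'}(k),\qquad
\rho(\eta')\ge\rho(\eta_\t)-C/n .
\]
The first inequality gives $\ell_n(\t)\le\ell_n(\eta')+K+D$. By Markov's
inequality and the Borel--Cantelli lemma, eventually $Y_n(\eta')\le n^{C+2}$ for
the whole family. By~\eqref{eq:H}, the supremum is at most
$\ell_n(\ts)-2c_2R_n+O(\log n)$. Lemma~\ref{lemm:growth} states that
$\log n=o(R_n)$, which concludes the proof.
\end{proof}

\subsection{The likelihood near the true value}

By~\eqref{eq:l}, the score $S_n=\nabla\ell_n(\ts)$ is an $(\FF_n)$-martingale. Its
bracket is $I_n=\sum_kN_n(k)I(k)$, where $I(k)$ is the Fisher information at $\ts$
of the family $\pi_\t(\cdot|k)$. The process $J_n(\ts)-I_n$ is also a martingale.

For $h\in\R^q$, write $h_i$ for the block of coordinates of $a_i$, and $h_0$ for
the remaining block. The same notation $S_n^i$, $S_n^0$ is used for the score.
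Define
\[
\|h\|_n^2=R_n|h|^2+\sum_{i=1}^KT_n(i)|h_i|^2 .
\]
If $X_t=x_j$ and $m=|\xi_t|$, the first and second derivatives of
$\log\pi_\t(e|\xi_t)$ at $\ts$ are those of $\log a_{\iota_j}(e)$ plus
$\delta_{j,m}(e)$. The former are bounded and involve only the block $\iota_j$.
Hence~\eqref{eq:E2} bounds the quadratic and predictable variations of each
coordinate $M$ of $S^i$:
\begin{equation}\label{eq:var}
[M]_n+\langle M\rangle_n\le C\sum_{j\le R_n}B_j+CT_n(i)\1\{i\ge1\}.
\end{equation}

\begin{prop}\label{prop:local}
Almost surely,
\begin{equation}\label{eq:JI}
\sup_{h\neq0}\frac{|h^\top(J_n(\ts)-I_n)h|}{\|h\|_n^2}\to0 .
\end{equation}
There is an open ball $U$ around $\ts$ such that, eventually, for all
$\t,\t'\in U$ and all $h$,
\begin{gather}
c\|h\|_n^2\le h^\top J_n(\t)h\le C\|h\|_n^2,\label{eq:J1}\\
|h^\top(J_n(\t)-J_n(\t'))h|\le C|\t-\t'|\,\|h\|_n^2.\label{eq:J2}
\end{gather}
\end{prop}

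\begin{proof}
By~\eqref{eq:E2} and~\eqref{eq:T}, an entry of $J_n(\ts)-I_n$ has bracket
$O(T_n(i))$ if both its indices lie in the same block $i\ge1$, and $O(R_n)$
otherwise. The martingale strong law gives~\eqref{eq:JI}.

By~\eqref{eq:T}, the first sum in~\eqref{eq:expansion} contributes to $J_n(\t)$ a
block diagonal matrix. Its block $i\ge1$ lies between $cT_n(i)\Id$ and
$CT_n(i)\Id$, and is $CT_n(i)$-Lipschitz in $\t$ near $\ts$. By~\eqref{eq:E1}, the
contribution of the second sum has norm and Lipschitz constant at most $CR_n$.
This proves~\eqref{eq:J2} and the upper bound in~\eqref{eq:J1}. It also gives
\begin{equation}\label{eq:low1}
h^\top J_n(\ts)h\ge c\sum_iT_n(i)|h_i|^2-CR_n|h|^2 .
\end{equation}

Suppose that $I(k)h=0$ for every $k$. Then the derivatives $\partial_h\pi_\t(e|k)$
vanish at $\ts$, and so do all the $\partial_h\mu_\t(k)$. Thus
$\partial_h\int P\,\dd\eta_\t=0$ at $\ts$ for every polynomial $P$. Under
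Assumption~\ref{as:F}, the values and gradients of $P$ at the distinct atoms can
be prescribed freely, which forces $h=0$. Under Assumption~\ref{as:R}, the finite
signed measure $\partial_hf_\star\,\dd\mathsf m$ vanishes, and again $h=0$.

A decreasing sequence of subspaces of $\R^q$ is eventually constant, so
$\sum_{|k|\le M}I(k)$ is positive definite for some $M$. By
Lemma~\ref{lemm:pattern}, $I_n\ge cR_n\Id$ eventually. Then~\eqref{eq:JI} gives
\[
h^\top J_n(\ts)h\ge cR_n|h|^2-o(1)\|h\|_n^2 .
\]
Adding a small multiple of~\eqref{eq:low1} proves the lower bound
in~\eqref{eq:J1} at $\ts$. It extends to a small ball by~\eqref{eq:J2}.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:rates}}

Eventually $\htet\in U$ and $\nabla\ell_n(\htet)=0$. Hence
\begin{equation}\label{eq:normaleq}
S_n=\bar J_n(\htet-\ts),\qquad
\bar J_n=\int_0^1J_n\big(\ts+s(\htet-\ts)\big)\,\dd s .
\end{equation}
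Write $\bar J_n=\Xi_n+\Upsilon_n$, where the block diagonal matrix $\Xi_n$ is
$R_n\Id$ plus the contribution of the first sum in~\eqref{eq:expansion}. Then
$\|\Upsilon_n\|\le CR_n$, and $\|\bar J_n^{-1}\|\le C/R_n$ by~\eqref{eq:J1}. From
$\bar J_n^{-1}=(\Id-\bar J_n^{-1}\Upsilon_n)\Xi_n^{-1}$ we get
\begin{equation}\label{eq:err1}
|\htet-\ts|\le C\Big(\frac{|S_n^0|}{R_n}+\sum_{i=1}^K\frac{|S_n^i|}{T_n(i)}\Big).
\end{equation}
From $\Xi_n(\htet-\ts)=S_n-\Upsilon_n\bar J_n^{-1}S_n$ we get
\begin{equation}\label{eq:err2}
|\widehat a_{n,i}-a_i^\star|\le C\,|S_n|/T_n(i).
\end{equation}

By~\eqref{eq:var} and Lemma~\ref{lemm:LIL}, a.s.,
\[
|S_n^0|=O\big(\sqrt{R_n\log\log R_n}\big),\qquad
|S_n^i|=O\big(\sqrt{T_n(i)\log\log T_n(i)}\big).
\]
Since $T_n(i)\ge cR_n$, \eqref{eq:err1} proves (a).

By~\eqref{eq:var}, $\EE^\star|S_n|^2\le Cn$. By Theorem~\ref{theo:occ} with
$A=\{a_i^\star\}$, the sequence $n/T_n(i)$ is tight. So~\eqref{eq:err2} proves (b).

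Finally, Doob's inequality and~\eqref{eq:var} give
$\EE^\star\sup_{t\le\sigma_{J+1}}|S_t^0|^2\le CJ$. Under the hypothesis of (c),
take for $J$ a large multiple of $r_n$. This shows that $S_n^0/\sqrt{R_n}$ is
tight. We have just seen that $\sqrt n\,|S_n^i|/T_n(i)$ is tight, and $R_n\le n$.
So~\eqref{eq:err1} proves (c). \hfill$\Box$

\subsection{Intermediate lemmas}

\begin{lemm}\label{lemm:growth}
Under Assumption~\ref{as:F}, $\log n=o(R_n)$ a.s.
\end{lemm}

\begin{proof}
Let $\eps_0=\min_{i,e}a_i^\star(e)$. Suppose first that balls grow superlinearly,
and put $r=\lfloor\log n/(4\log(1/\eps_0))\rfloor$. If $R_n\le\sqrt n$, some $x_j$
with $j\le\sqrt n$ is visited at least $\sqrt n$ times before time $n$. Each
excursion from $x_j$ reaches a given $y\in\BB(x_j,r)$ with quenched probability
at least $\eps_0^r\ge n^{-1/4}$. Consider the event that, for some $j\le\sqrt n$
and some such $y$, the first $\lceil\sqrt n\rceil-1$ excursions from $x_j$ are all
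completed and miss $y$. Its probability is at most
\[
\sqrt n\,D^{r+1}\exp\big(-n^{-1/4}(\sqrt n-1)\big),
\]
which is summable. Hence $R_n\ge\min(\sqrt n,\inf_x|\BB(x,r)|)$ eventually.

On $\Z$, put $\rho_x=\w_x(-1)/\w_x(1)$. By symmetry we may assume that
$\E^\star\log\rho_0\le0$. The exit time from $(-L,L)$ is at most the hitting time
of $L$ by the walk reflected at $-L$. By the formula for mean hitting times of a
birth and death chain, its quenched mean is at most
\[
CL^2\max_{-L\le x\le y\le L}\ \prod_{x<z\le y}\rho_z .
\]
This is at most $\ee^{o(L)}$ a.s., by the law of large numbers. By Markov's
inequality and the Borel--Cantelli lemma, the exit time is a.s.\ $\ee^{o(L)}$. By
then at least $L$ sites have been visited.
\end{proof}

\begin{lemm}\label{lemm:LIL}
Let $M$ be a square integrable real martingale with $M_0=0$. If $A_n\to\infty$ and
$V_n:=[M]_n+\langle M\rangle_n=O(A_n)$ a.s., then
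$M_n=O(\sqrt{A_n\log\log A_n})$ a.s.
\end{lemm}

\begin{proof}
As in \citet{BT}, the inequality $\ee^{x-x^2/2}\le1+x+x^2/2$ shows that
$\exp(\lambda M_n-\lambda^2V_n/2)$ is a supermartingale for every real $\lambda$.
Apply the maximal inequality with $\lambda=\pm\sqrt{2^{-l}\log l}$ at level $l^2$.
By the Borel--Cantelli lemma, a.s.\ for all large $l$, we have
$|M_n|\le3\sqrt{2^l\log l}$ for every $n$ such that $V_n\le2^l$.
\end{proof}

\section{Proof of the occupation estimate}\label{sect:occ}

We prove Theorem~\ref{theo:occ}. Put $p=\eta(A)$. We may assume that
$\lambda\ge\eps_0^{-4}$, since the bound is trivial otherwise for large $C$.

\subsection{A killed walk}

Let $\chi(x)=(1+\lambda\1_A(\w_x))/n$, so that $\chi\le1$. At each time, kill the
walk located at $x$ with probability $\chi(x)/(1+\chi(x))$ before it moves. Define
\[
G(x,y)=E_\w\Big[\sum_{t\ge0}\1\{X_t=y\}\prod_{s\le t}\frac1{1+\chi(X_s)}\,\Big|\,X_0=x\Big],
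\qquad W=\frac1n\sum_yG(o,y).
\]
Then $\chi(y)G(x,y)$ is the probability of dying at $y$, starting from $x$. On the
event considered in the theorem, $\sum_{s<n}\chi(X_s)\le2$. Keeping the terms
$t<n$ in $W$, we see that this event has probability at most $\ee^2\,\E W$. It
remains to bound $\E W$.

Let $H(x,y)$ be the quenched probability of arriving alive at $y$ from $x$, with
$H(y,y)=1$. Put
\[
\beta(y)=1+n\sum_e\big(1-H(ye,y)\big).
\]
Neither $H(o,y)$ nor $\beta(y)$ depends on $\w_y$. By the Markov property,
$G(o,y)=H(o,y)G(y,y)$ and
\[
\frac1{G(y,y)}=\chi(y)+\sum_e\w_y(e)\big(1-H(ye,y)\big).
\]
Therefore
\begin{equation}\label{eq:onesite}
\eps_0\beta(y)\le\frac n{G(y,y)}-\lambda\1_A(\w_y)\le\beta(y).
\end{equation}
The total probability of dying is at most one, so
\[
1\ge\frac\lambda n\sum_yG(o,y)\1_A(\w_y)
\ge\sum_y\frac{\lambda H(o,y)}{\lambda+\beta(y)}\1_A(\w_y).
\]
Taking expectations and using independence gives
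\begin{equation}\label{eq:key}
\E\sum_y\frac{\lambda H(o,y)}{\lambda+\beta(y)}\le\frac1p .
\end{equation}

\subsection{Shallow and deep sites}

The sites with $\w_y\in A$ contribute at most $1/\lambda$ to $W$. Call $y$
\emph{deep} if $G(y,y)\ge n/\sqrt\lambda$. If $y$ is not deep and $\w_y\notin A$,
then $\beta(y)>\sqrt\lambda$ by~\eqref{eq:onesite}, and
\[
\frac{G(o,y)}n\le\frac{H(o,y)}{\eps_0\beta(y)}
\le\frac2{\eps_0\sqrt\lambda}\cdot\frac{\lambda H(o,y)}{\lambda+\beta(y)} .
\]
By~\eqref{eq:key}, these sites contribute at most $2/(\eps_0p\sqrt\lambda)$ to $\E W$.

Since $\chi\ge1/n$, the contribution of the deep sites to $W$ is at most the
quenched probability $Q$ of arriving alive at a deep site. We show that a walk
which reaches a deep site visits many sites with $\beta\le\lambda$. This is
unlikely by~\eqref{eq:key}.

Let $r\ge0$ be the largest integer such that
$\varrho:=(\eps_0/2)^r\ge1/(\eps_0\sqrt\lambda)$. Let $y$ be deep and
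$z\in\BB(y,r)$. Following a geodesic from $y$ to $z$ gives
\[
G(z,z)\ge G(y,z)\ge\varrho\,G(y,y)\ge\frac n{\eps_0\lambda}.
\]
So $\beta(z)\le\lambda$ by~\eqref{eq:onesite}. Next let $z\ne y$. Starting from
$y$, the walk dies before returning to $y$ with probability
$1/((1+\chi(y))G(y,y))\le\sqrt\lambda/n$. It reaches $z$ alive before returning
with probability at least $\varrho$. Thus
$1-H(y,z)\le\sqrt\lambda/n+(1-\varrho)(1-H(y,z))$, and
\[
1-H(y,z)\le\frac{\sqrt\lambda}{n\varrho}\le\frac{\eps_0\lambda}n\le\frac12 .
\]
The ball $\BB(y,r)$ has at least $r+1$ sites. The strong Markov property at the
first arrival at a deep site gives
\[
\frac{r+1}2\,Q\le\sum_zH(o,z)\1\{\beta(z)\le\lambda\}
\le2\sum_z\frac{\lambda H(o,z)}{\lambda+\beta(z)} .
\]
By~\eqref{eq:key}, $\E Q\le4/(p(r+1))$. Altogether,
\[
\E W\le\frac1\lambda+\frac2{\eps_0p\sqrt\lambda}+\frac4{p(r+1)} .
\]
Since $r+1\ge\log\lambda/(4\log(2/\eps_0))$, the theorem follows. \hfill$\Box$

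\section{Proof of asymptotic normality and efficiency}\label{sect:normal}

By Propositions~\ref{prop:global} and~\ref{prop:local}, eventually
$\widehat J_n=J_n(\htet)\ge cR_n\Id$. In particular, $\Sigma_n\to0$ a.s.

\subsection{Proof of Theorem~\ref{theo:normal}(a)}

Put $\t_z=\htet-\widehat J_n^{-1/2}z$. The density $\varpi_n$ is proportional to
\[
\widetilde\varpi_n(z)=g(\t_z)\exp\big(\ell_n(\t_z)-\ell_n(\htet)\big)\1\{\t_z\in\bT\}.
\]
For fixed $z$ we have $\t_z\to\ts$. Taylor's formula, \eqref{eq:J1}
and~\eqref{eq:J2} then give $\widetilde\varpi_n(z)\to g(\ts)\ee^{-|z|^2/2}$. If
$\t_z\in U$, then $\widetilde\varpi_n(z)\le C\ee^{-c|z|^2}$ by~\eqref{eq:J1}. By
Proposition~\ref{prop:global},
\[
\int_{\t_z\notin U}(1+|z|^2)\,\widetilde\varpi_n(z)\,\dd z
\le C\|\widehat J_n\|^{1+q/2}\ee^{-cR_n}.
\]
Under Assumption~\ref{as:R}, $\|\widehat J_n\|\le CR_n$. Under
Assumption~\ref{as:F}, $\|\widehat J_n\|\le Cn$ and $\log n=o(R_n)$. In both cases
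the integral tends to zero. Dominated convergence concludes the proof.
\hfill$\Box$

\subsection{Proof of Theorem~\ref{theo:normal}(b) and (c)}

Let $\Pi$ be the joint law of $(\t,X)$ when $\t$ has a continuous density $g$ on
$\bT$ and $X$ has law $\PP^\t$. We have $Z_n=O_n\widehat J_n^{1/2}(\htet-\t)$, where
$O_n=\Sigma_n^{-1/2}\Psi\widehat J_n^{-1/2}$ satisfies $O_nO_n^\top=\Id$. The
difference $y_n=\widetilde Z_n-Z_n$ is $\FF_n$-measurable. By part (a),
$\Pi$-a.s., for every bounded Lipschitz $F$,
\begin{equation}\label{eq:post}
\sup_n\EE^\Pi\big[|Z_n|^2\,\big|\,\FF_n\big]<\infty,\qquad
\EE^\Pi\big[F(\widetilde Z_n)\,\big|\,\FF_n\big]-\int F(z+y_n)\,\dd\gamma(z)\to0 .
\end{equation}
For the MLE, $y_n=0$. If $F$ is a loss, the inequality of \citet{Anderson} states
that $\int F(z+y)\,\dd\gamma(z)\ge\int F\,\dd\gamma$ for every $y$.

\emph{Proof of (c).} Taking expectations in~\eqref{eq:post} proves both limits
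for continuous $g$. The general case follows by approximating $g$ in $L^1$.

For the last assertion, let $\Psi$ select one coordinate $\alpha$. Then
$\Sigma_n\ge1/(\widehat J_n)_{\alpha\alpha}$. By~\eqref{eq:J1}, this is
eventually at least $c/n$ for a coordinate of an atom, and at least $c/R_n$ for
any other coordinate. A faster estimator would therefore satisfy
$\widetilde Z_n\to0$ in probability. If this happened on a set of positive
measure, taking $g$ uniform on that set and $F(z)=1\wedge|z|$ would give a
contradiction.

\emph{Proof of (b).} Take $g$ uniform, and let $F$ be bounded and Lipschitz. Put
$\HH_j=\FF_{n_j}$ and
\[
W_m=\sum_{j\le m}F(\widetilde Z_{n_j}),\qquad
\overline W_m=\EE^\Pi[W_m|\HH_m],\qquad v_m=\EE^\Pi\big[|Z_{n_m}|^2\,\big|\,\HH_m\big].
\]
For $j\le m$,
\[
\widetilde Z_{n_j}=\Sigma_{n_j}^{-1/2}\big(\widetilde\psi_{n_j}-\Psi\widehat\t_{n_m}\big)
+\Sigma_{n_j}^{-1/2}\Sigma_{n_m}^{1/2}Z_{n_m}.
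\]
The first term is $\HH_m$-measurable. The doubling property gives
$\|\Sigma_{n_j}^{-1/2}\Sigma_{n_m}^{1/2}\|\le2^{-(m-j)/2}$. Given $\HH_m$, the sum
$W_m$ is thus a function of $Z_{n_m}$ whose Lipschitz constant is bounded
uniformly in $m$. Consequently
\begin{equation}\label{eq:condvar}
\EE^\Pi\big[(W_m-\overline W_m)^2\,\big|\,\HH_m\big]\le Cv_m .
\end{equation}
For each $L$, it follows that $\Pi(|W_m-\overline W_m|>m^{3/4},\,v_m\le L)$ is
summable in $m$. Since $\sup_mv_m<\infty$ by~\eqref{eq:post}, we obtain
$W_m-\overline W_m=o(m)$ a.s.

Next,
\[
\overline W_{m+1}-\overline W_m=\EE^\Pi\big[F(\widetilde Z_{n_{m+1}})\,\big|\,\HH_{m+1}\big]+d_{m+1},
\qquad d_{m+1}=\EE^\Pi[W_m|\HH_{m+1}]-\overline W_m .
\]
The $d_m$ are martingale differences, and $\EE^\Pi[d_{m+1}^2|\HH_m]\le Cv_m$
by~\eqref{eq:condvar}. So their partial sums are $o(m)$ a.s. The posterior at a
stopping time is the posterior at time $n$ evaluated at that time, so
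\eqref{eq:post} applies along $(n_j)$. We conclude that
\[
\frac1m\sum_{j\le m}F(\widetilde Z_{n_j})
-\frac1m\sum_{j\le m}\int F(z+y_{n_j})\,\dd\gamma(z)\to0,\qquad\Pi\text{-a.s.}
\]
By Fubini's theorem, this holds $\PP^\t$-a.s.\ for almost every $\t$. Taking
$y_n=0$ and letting $F$ range over a countable convergence determining class
gives the first claim. Anderson's inequality gives the second. \hfill$\Box$

\subsection{Proof of Theorem~\ref{theo:LAN}}

We begin with the Lindeberg condition. By~\eqref{eq:E2}, for all large $x$,
\begin{equation}\label{eq:lind}
\EE^\star\sum_{t<\sigma_{J+1}}|S_{t+1}-S_t|^2\1\{|S_{t+1}-S_t|>x\}
\le4J\,\EE^\star\big[B_1\1\{B_1>x^2/4\}\big].
\end{equation}

\emph{Proof of (a).} We first show that there are deterministic numbers
$\alpha(k)$ such that
\begin{equation}\label{eq:stable}
N_n(k)/n\to\alpha(k)\ \text{ a.s.},\qquad\sum_k\alpha(k)=1 .
\end{equation}

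In case (i), choose $e\in\Ec$ with $\lim X_n\cdot e/n>0$. We use the regeneration
structure of \citet{SZ} and \citet{Zerner}; see also \citet[Section 3.2]{Zeitouni}.
It provides finite times $0=\tau_0<\tau_1<\cdots$ with three properties. The sets
$\{X_t:\tau_l\le t<\tau_{l+1}\}$ are disjoint. The blocks of steps between
$\tau_l$ and $\tau_{l+1}$, $l\ge1$, are i.i.d. The displacement
$(X_{\tau_2}-X_{\tau_1})\cdot e$ is integrable. Positive speed then forces
$\EE^\star(\tau_2-\tau_1)<\infty$. The contribution of a block to $N_n(k)$ depends
on that block only, and the renewal reward theorem gives~\eqref{eq:stable}.

In case (ii), we may work under the invariant measure. The steps then form a
stationary ergodic sequence, and we extend the walk to all times $t\in\Z$. By
transience, $L_t=\max\{s:X_s=X_t\}$ is finite. By stationarity, the expected
number of $t$ with $L_t=0$ equals $1$. Hence every site is visited finitely often
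in the past as well. The count vector $\xi_t'$ of all steps taken from $X_t$ at
times in $(-\infty,t)$ is therefore finite, stationary and ergodic. For each $L$,
the upper frequency of the times $t\ge0$ with $\xi_t'\ne\xi_t$ is at most the
probability that $X_0\in\{X_s:s\le-L\}$. This probability tends to zero as
$L\to\infty$. The ergodic theorem gives~\eqref{eq:stable}, with $\alpha$ the law
of $\xi_0'$.

Let $B_j^{(M)}$ be the sum of the terms $m\ge M$ in~\eqref{eq:E2}. Then
\[
\sum_{|k|\ge M}N_n(k)\|I(k)\|\le C\sum_{|k|\ge M}N_n(k)+C\sum_{j\le n}B_j^{(M)} .
\]
After division by $n$, the right-hand side has an a.s.\ limit, and this limit
vanishes as $M\to\infty$. Thus $I_n/n\to\mathcal J:=\sum_k\alpha(k)I(k)$ a.s. Since
$N_n(k)\le R_n=N_n(0)$, \eqref{eq:stable} implies $\alpha(0)>0$. As
$I_n\ge cR_n\Id$, the matrix $\mathcal J$ is positive definite.

By~\eqref{eq:lind} with $J=n$ and the martingale central limit theorem
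\citep[Corollary 3.1]{HH}, $S_n/\sqrt n$ converges in law to $\NN(0,\mathcal J)$.
Proposition~\ref{prop:local} shows that $J_n(\t_n)/n\to\mathcal J$ whenever
$\t_n\to\ts$. Taylor's formula and~\eqref{eq:normaleq} now give
\begin{gather*}
\ell_n(\ts+h/\sqrt n)-\ell_n(\ts)=\frac{h^\top S_n}{\sqrt n}-\frac12h^\top\mathcal Jh+o(1),\\
\sqrt n(\htet-\ts)=(\mathcal J^{-1}+o(1))\frac{S_n}{\sqrt n}.
\end{gather*}
These are local asymptotic normality and the expansion that characterizes
efficient estimators.

\emph{Proof of (b).} Here $cR_n\le I_n\le CR_n$ eventually. By
Proposition~\ref{prop:local}, $J_n(\t_n)/I_n\to1$ whenever $\t_n\to\ts$. Moreover,
$I_n-I_{n-1}\le\max_{j\le R_n}B_j=o(R_n)$. Hence $n(L)$ is finite and tends to
infinity, $I_{n(L)}/L\to1$, and $R_{n(L)}\le CL$ for large $L$. By~\eqref{eq:lind}
with $J=\lceil CL\rceil$, the martingale central limit theorem applies to
$S_{\cdot\wedge n(L)}/\sqrt L$. We conclude as in (a). \hfill$\Box$

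\section{Examples}\label{sect:ex}

\subsection{Environments with finitely many values}

\begin{exam}
Let $\GG=\Z^d$, $d\ge2$, and let $\eta^\star$ have $K$ atoms in $\Delta^\circ$.
\end{exam}

Almost every $\varphi$ separates the atoms, and then Assumption~\ref{as:F} holds
with $\ts\in\Theta$. The atoms are estimated at rate $n^{-1/2}$ whatever the
behaviour of the walk. Theorem~\ref{theo:LAN}(a) applies when the walk is
ballistic. It also applies when $d\ge3$ and the true atoms are balanced, that is
$a_i^\star(e)=a_i^\star(-e)$. In that case \citet{Lawler} provides the invariant
measure, and the walk is transient \citep[Section 3.3]{Zeitouni}.

\subsection{Dirichlet environments}

\begin{exam}
Let $\eta_\t$ be the Dirichlet law with weights $(\t_e)_{e\in\Ec}$, and let
$\bT\subset(0,\infty)^\Ec$ be compact and convex with nonempty interior.
\end{exam}

The annealed walk is the directed edge reinforced random walk with initial
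weights $\t$, and
\[
\pi_\t(e|k)=\frac{\t_e+k_e}{\sum_{e'}\t_{e'}+|k|}.
\]
Assumption~\ref{as:R} holds with $b(w)=C(1+\sum_e|\log w(e)|)$. Indeed,
$\sup_\t f_\t(w)\le C\prod_ew(e)^{c-1}$. The Fisher information is the covariance
matrix of $(\log w(e))_e$, which is nonsingular. So
Theorems~\ref{theo:rates} and~\ref{theo:normal} apply on every graph.

On $\Z^d$ with $d\ge3$, the walk is transient \citep{Sabot11}. If
$2\sum_e\t_e-\max_e(\t_e+\t_{-e})>1$, it has an absolutely continuous invariant
probability measure \citep[Theorem 1]{Sabot13}. Such a measure is ergodic and
equivalent to $\P^\t$ \citep{Kozlov}, so Theorem~\ref{theo:LAN}(a) applies, also
when the velocity is zero. For the one-parameter family with all weights equal,
Theorem~\ref{theo:LAN}(b) applies to every weight and every $d$.

\subsection{Particular case: Sinai's walk}

\begin{exam}
Let $\GG=\Z$, and let $\eta^\star$ have $K\ge2$ atoms and satisfy
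$\E^\star\log\rho_0=0$.
\end{exam}

Here $\log(R_n/\log^2n)$ is tight; see \citet{Sinai} and
\citet[Section 2.5]{Zeitouni}. By Theorem~\ref{theo:rates}, both
$\sqrt n(\widehat\ab_n-\ab^\star)$ and $(\log n)(\widehat\pb_n-\pb^\star)$ are tight.

The same rates hold when the likelihood is maximized over recurrent laws only, as
in \citet{CFLL}. Indeed, let $\widetilde\t_n$ satisfy
$\ell_n(\widetilde\t_n)\ge\ell_n(\ts)$. Eventually it lies in $U$, and
\eqref{eq:J1} gives
$c\|\widetilde\t_n-\ts\|_n^2\le S_n^\top(\widetilde\t_n-\ts)$. By the
Cauchy--Schwarz inequality,
\[
\|\widetilde\t_n-\ts\|_n^2\le C\Big(\frac{|S_n^0|^2}{R_n}+\sum_{i=1}^K\frac{|S_n^i|^2}{T_n(i)}\Big).
\]
The right-hand side and $n/T_n(i)$ are tight, as shown in the proof of
Theorem~\ref{theo:rates}.

\end{document}
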